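\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfz}{\boldsymbol{z}}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{defi}{Definition}

\title{The Maximum Order Complexity of the\\ Thue--Morse Sequence along Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sun and Winterhof showed that the $N$th maximum order complexity of the Thue--Morse sequence along squares is at least a constant times $\sqrt N$, and they conjectured that this is the true order of magnitude. We prove their conjecture. The result holds along every quadratic polynomial and for a class of digital sequences that includes the Rudin--Shapiro sequence and all binary pattern sequences. It follows from a correlation bound with a sharp threshold: two factors of length $H$ that start at different positions up to $N$ are asymptotically uncorrelated as soon as $H/\sqrt N\to\infty$. We also obtain a power saving for the correlation measure of order~$2$, and normality in all intervals $[N,N+N^{\eta})$.
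\end{abstract}

\section{Introduction}

The digits of polynomial values have been studied since Gelfond \cite{Gelfond} asked for the distribution of their sum in residue classes. Mauduit and Rivat \cite{MR} answered his question for squares. Drmota, Mauduit and Rivat \cite{DMR} then proved that the Thue--Morse sequence along squares is normal, and M\"ullner \cite{Mullner} extended this to the Rudin--Shapiro sequence and its relatives. Such subsequences have therefore been examined as pseudorandom sequences (see \cite{MW} for a survey). One of the standard tests is the length of the shortest recurrence, linear or not, that generates the first $N$ terms.

\begin{defi}
The $N$th \emph{maximum order complexity} $M(u,N)$ of a sequence $u$ with two values is the least positive integer $M$ for which there is a function $\phi$ such that
\[u(n+M)=\phi\bigl(u(n),\ldots,u(n+M-1)\bigr)\]
whenever $0\le n<N-M$.
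\end{defi}

For the Thue--Morse sequence along squares, Sun and Winterhof \cite[Theorem~1]{SW} proved that $M(u,N)\ge\sqrt{2N/5}$ for $N\ge21$. On the basis of experiments, they conjectured that $M(u,N)$ has order of magnitude $\sqrt N$ \cite[Section~2, Remark~2]{SW}. Popoli \cite{Popoli} generalised the lower bound to $N^{1/d}$ for monic polynomials of degree $d$. A lower bound needs just one well-chosen pair of positions, whereas an upper bound has to exclude long repetitions at all pairs. We are not aware of any earlier nontrivial upper bound. In this paper, we prove the conjecture for the following class of sequences.

\begin{defi}
Let $\kappa\ge1$, and let $F\colon\Z\to\Z$ have period $2^\kappa$ and satisfy $F(0)=0$. For $n\ge0$, set
\[f(n)=\sum_{j\ge0}F\bigl(\lfloor n/2^j\rfloor\bigr),\qquad f^*(n)=f(2^\kappa n),\qquad g(n)=(-1)^{f(n)}.\]
We call $g$ a \emph{digital sequence}. It is \emph{nondegenerate} if $f^*$ takes an odd value.
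\end{defi}

Our main result (Theorem~\ref{thm:main}) is that
\[M(g\circ P,N)\asymp\sqrt N\]
for every nondegenerate digital sequence $g$ and every quadratic polynomial $P\in\Z[X]$ that is nonnegative on the nonnegative integers.

The proof builds on two known ideas. The first, due to Mauduit and Rivat \cite{MR}, is to remove the low digits by a shift that is divisible by a large power of~$2$. The second, due to Spiegelhofer \cite{Sp1,Sp2}, is to remove further blocks of digits one at a time, by Diophantine approximation and the Cauchy--Schwarz inequality, until a Gowers norm remains. Our problem adds two difficulties. We cannot average over the starting positions of the factors. Moreover, at the threshold $H\asymp\sqrt N$ the saving comes from a bounded number of digits, so the number of Cauchy--Schwarz steps must not depend on how many of these digits we use. We overcome the first difficulty by means of the second derivative of $P$, and the second by cutting each block at a suitable place.

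We begin with some examples in Section~\ref{sec:examples}, followed by basic properties of digital sequences and their Gowers norms in Section~\ref{sec:elementary}. The reduction to a short block of digits is carried out in Section~\ref{sec:quadratic}. In the last section, we deduce the correlation bounds and the conjecture.

\section{Examples of digital sequences}\label{sec:examples}

\subsection*{The Thue--Morse sequence}

Take $\kappa=1$ and $F(n)=n\bmod2$. Then $f=f^*$ is the binary sum of digits, and $g$ is the Thue--Morse sequence with values $\pm1$. It is nondegenerate, since $f^*(1)=1$.

\subsection*{Pattern sequences}

Fix a block of $\kappa$ binary digits, not all zero, and let $a$ be the integer it represents. If $F$ is the indicator function of $a+2^\kappa\Z$, then $f(n)$ counts the occurrences of the block in the expansion of $n$, with leading zeros allowed. An occurrence in the expansion of $2^\kappa a$ has to use all its ones, so $f^*(a)=1$ and $g$ is nondegenerate. The block $11$ gives the Rudin--Shapiro sequence, and the blocks $11\cdots1$ give the pattern sequences of \cite{SW,Popoli}.

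\subsection*{Degenerate sequences}

If $f$ counts the two blocks $01$ and $10$ together, then $g(n)=(-1)^n$. More generally, the difference $f^*(n)-f(n)=\sum_{i=1}^{\kappa}F(2^in)$ is periodic, so every degenerate digital sequence is periodic. The same is then true of $g\circ P$, whose maximum order complexity is thus bounded.

\section{Elementary properties}\label{sec:elementary}

From now on, $g$ is a nondegenerate digital sequence and $P$ is a quadratic polynomial as above, with leading coefficient $A>0$. We write $\nu$ for the $2$-adic valuation, $\|x\|_Q$ for the distance from $x$ to $Q\Z$, $\E$ for averages, and $\T$ for $\mathbb{R}/\Z$. Constants may depend on $F$, $\kappa$, $P$ and the fixed parameters $k$, $K$, $s$, $\lambda$.

Each term in the definition of $f$ involves $\kappa$ consecutive digits. Hence an expansion can be split at a run of $\kappa$ zeros:
\begin{equation}\label{eq:split}
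f(2^{j+\kappa}a+b)=f^*(a)+f(b)\qquad\text{for } a\ge0,\ 0\le b<2^j.
\end{equation}
This is the quasiadditivity of block counts described by Kropf and Wagner \cite{KW}. In particular, $f^*(2a)=f^*(a)$. A first consequence is that long repetitions do occur, by the construction of \cite{SW,Popoli}.

\begin{lemma}\label{lem:repeat}
There are $n_0\ge0$ and $c>0$ such that, for all large $\ell$ and $0\le n<c\,2^{\ell/2}$,
\[g\bigl(P(n_0+2^\ell+n)\bigr)=g\bigl(P(n_0+2^{\ell+1}+n)\bigr).\]
\end{lemma}

\begin{proof}
Choose $n_0$ with $P'(n_0)\ge0$, and put $m=n_0+n$. We have $P(2^\ell+m)=2^{2\ell}A+2^\ell P'(m)+P(m)$. If $c$ is small and $\ell$ is large, two applications of \eqref{eq:split} give
\[f\bigl(P(2^\ell+m)\bigr)=f^*(A)+f^*(P'(m))+f(P(m)).\]
The same formula holds with $\ell+1$ in place of $\ell$.
\end{proof}

Next we introduce truncations. For integers $0\le u\le w$ and real $x$, let
\[g_{u,w}(x)=\prod_{u\le j<w}(-1)^{F(\lfloor x/2^j\rfloor)}.\]
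This function has period $2^{w+\kappa}$ and depends only on $\lfloor x/2^u\rfloor$. If $x$ is a nonnegative integer, we also allow $w=\infty$. For $W\ge1$, we put
\[q=2^{W+\kappa},\qquad \gamma_W(t)=g_{0,W}(qt)\quad(t\in\T),\]
so that $g_{V,V+W}(x)=\gamma_W\bigl(x/(2^Vq)\bigr)$.

The Gowers norms of a function $\phi$ on $\Z/q\Z$ or $\T$ are defined by
\[\|\phi\|_{U^s}^{2^s}=\E_{y,y_1,\ldots,y_s}\prod_{\omega\in\{0,1\}^s}\mathcal{C}^{|\omega|}\phi(y+\omega\cdot\bfy),\]
where $\mathcal{C}$ is complex conjugation. We use the following standard facts (see \cite[Appendix~B]{GT}). The norms are nondecreasing in $s$ and invariant under translation. For $s\ge2$, they are invariant under multiplication by characters. If a different function $\phi_\omega$ is placed at each $\omega$, the average has modulus at most $\prod_\omega\|\phi_\omega\|_{U^s}$ (the Gowers--Cauchy--Schwarz inequality). Finally, let $\xi_1,\ldots,\xi_s$ be independent random variables, and let $\Psi,b_1,\ldots,b_s$ be bounded real functions of them, where $|b_i|\le1$ and $b_i$ does not depend on $\xi_i$. Then
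\begin{equation}\label{eq:box}
\bigl|\E\,\Psi b_1\cdots b_s\bigr|^{2^s}\le\E\prod_{\omega\in\{0,1\}^s}\Psi(\xi_1^{\omega_1},\ldots,\xi_s^{\omega_s}),
\end{equation}
where $\xi_i^0$ and $\xi_i^1$ are independent copies of $\xi_i$.

Estimates of the following kind were proved by Konieczny \cite{Konieczny} for the Thue--Morse and Rudin--Shapiro sequences (see also \cite{Sp1,BKM}). The version that we need has a short proof based on \eqref{eq:split}.

\begin{lemma}\label{lem:gowers}
For every $s\ge1$, there is a constant $c\in(0,1]$ such that $\|g_{0,W}\|_{U^s(\Z/q\Z)}\ll2^{-cW}$.
\end{lemma}

\begin{proof}
We claim that $\sum_{\omega\in\{0,1\}^s}f^*(z+|\omega|)$ is odd for some $z\ge0$. Otherwise $(1+S)^sf^*\equiv0\pmod2$, where $S$ is the shift operator. Since $(1+S)^{2^s}\equiv1+S^{2^s}$, the function $f^*\bmod2$ would have period $2^s$. Then $f^*(a)=f^*(2^sa)\equiv f^*(0)=0$ for all $a$, contrary to nondegeneracy.

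Fix such a $z$, and choose $L$ with $2^{s+\kappa}(z+s)<2^{L-\kappa}$. Consider integers $y,y_1,\ldots,y_s\in[0,q)$ and a range of digit positions $[\ell L,(\ell+1)L)\subseteq[0,W)$. Call the range \emph{switchable} if the digits of $y,y_1,\ldots,y_s$ in it represent either $(0,\ldots,0)$ or $2^{s+\kappa}(z,1,\ldots,1)$. In that case,
\[y+\omega\cdot\bfy=2^{(\ell+1)L}a+2^{\ell L+s+\kappa}z'+b,\qquad 0\le b<2^{\ell L+s},\]
where $z'$ is $0$ or $z+|\omega|$ respectively, while $a$ and $b$ are the same for both alternatives. By \eqref{eq:split}, exchanging the alternatives multiplies $g(y+\omega\cdot\bfy)$ by $(-1)^{f^*(z+|\omega|)}$. The digits at positions $\ge W$ do not change, so the same holds for $g_{0,W}$. Thus the product over all $\omega$ changes sign.

Switching the first switchable range is therefore a sign-reversing involution. The proportion of tuples without such a range is $(1-2^{1-(s+1)L})^{\lfloor W/L\rfloor}$, which proves the lemma.
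\end{proof}

We will apply this through a variant of the generalised von Neumann inequality.

\begin{lemma}\label{lem:forms}
Let $m_1,\ldots,m_k$ be integers with $\nu(m_1)\le v$ and $\nu(m_1-m_j)\le v$ for $2\le j\le k$. Given $\zeta_j,\zeta_j'\in\T$, put
\[\Psi_h(t)=\prod_{j=1}^k\gamma_W(t+\zeta_j)\,\gamma_W\Bigl(t+\zeta_j'+\frac{hm_j}{q}\Bigr).\]
Then $\E_{h\bmod q}\|\Psi_h\|_{U^s(\T)}\le2^v\|g_{0,W}\|_{U^{s+k+1}(\Z/q\Z)}$.
\end{lemma}

\begin{proof}
Put $m_0=0$ and $J=\{0,2,3,\ldots,k\}$. We first show that
\begin{equation}\label{eq:vN}
\Bigl|\E_{y,h}\prod_{j=0}^k\phi_j(y+hm_j)\Bigr|\le2^v\|\phi_1\|_{U^{k+1}}
\end{equation}
for all functions $\phi_j\colon\Z/q\Z\to\{\pm1\}$. Replace $(y,h)$ by $(y-\sum_{j\in J}m_jw_j,\ h+\sum_{j\in J}w_j)$ and average over the $w_j$. For $j\in J$, the argument of $\phi_j$ does not involve $w_j$. By \eqref{eq:box} and H\"older's inequality, the $2^k$th power of the left side of \eqref{eq:vN} is at most
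\[\E_{y,\bfz}\prod_{\omega\in\{0,1\}^J}\phi_1(y+\omega\cdot\bfz),\]
where $z_j$ is uniform on the subgroup generated by $m_1-m_j$. This subgroup has index at most $2^v$, so the density of $z_j$ is a sum of at most $2^v$ characters. Writing $\chi(z_j)=\chi(y+z_j)\overline{\chi(y)}$, we can absorb the characters into the copies of $\phi_1$. The Gowers--Cauchy--Schwarz inequality bounds each of the at most $2^{kv}$ resulting terms by $\|\phi_1\|_{U^{k+1}}^{2^k}$, and \eqref{eq:vN} follows.

Now expand $\E_h\|\Psi_h\|_{U^s}^{2^s}$, and write the variables in $\T$ as $(y+\xi)/q$ and $(y_i+\xi_i)/q$, with $y,y_i\in\Z/q\Z$ and $\xi,\xi_i\in[0,1)$. For fixed $\xi$, $\xi_i$ and $y_i$, the average over $y$ and $h$ has the form \eqref{eq:vN} with
\[\phi_1(y)=\prod_{\omega\in\{0,1\}^s}g_{0,W}(y+\omega\cdot\bfy+e_\omega),\]
where the integers $e_\omega$ do not depend on $\bfy$. Another application of the Gowers--Cauchy--Schwarz inequality gives
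\[\E_{\bfy}\|\phi_1\|_{U^{k+1}}^{2^{k+1}}\le\|g_{0,W}\|_{U^{s+k+1}}^{2^{s+k+1}}.\]
By H\"older's inequality, $\E_h\|\Psi_h\|_{U^s}^{2^s}\le2^v\|g_{0,W}\|_{U^{s+k+1}}^{2^s}$, and the claim follows.
\end{proof}

\section{Digits of quadratic polynomials}\label{sec:quadratic}

In this section, we show that the contribution of all digits from position $V$ onwards is controlled by a short block starting at $V$. For every other block, we need a set of shifts $n\mapsto n+h$ that leave it unchanged, but act on the short block like uniformly random translations.

\subsection{Which shifts leave a block of digits unchanged?}

Dirichlet's theorem provides suitable shifts, but they may be too small for our purpose. We can prescribe their size if the block may be cut in two.

\begin{lemma}\label{lem:cut}
Let $\beta$ be real, and let $0\le u<w$ and $D,E\ge1$ be integers with $D\ge2^{w-u+\kappa}E$. Then $[u,w)$ is the disjoint union of at most two intervals $[u',w')$ with integer endpoints, for each of which there is an integer $h$ with
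\[D\le h\le2^{\kappa+3}DE\qquad\text{and}\qquad\|h\beta\|_{2^{w'+\kappa}}\le2^{u'}/E.\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem, there is an integer $1\le p\le D$ with
\[\theta:=\|p\beta\|_{2^{w+\kappa}}\le2^{w+\kappa}/D\le2^u/E.\]
Put $\sigma=2\theta D/p$. Let $m$ be the least integer in $[u,w]$ with $2^m\ge E\sigma$, and let $m=w$ if there is none. We cut at $m$.

If $m<w$, then $h=p\lceil D/p\rceil\in[D,2D]$ satisfies $\|h\beta\|_{2^{w+\kappa}}\le\sigma\le2^m/E$, as required for $[m,w)$.

If $m>u$, then $E\sigma>2^{m-1}$, so $\theta>0$. Let $j$ be the least integer with $j2^{m+\kappa}/\theta\ge D/p$, and put $h=p\lceil j2^{m+\kappa}/\theta\rceil$. Since $p\beta\equiv\pm\theta$ modulo $2^{m+\kappa}$, we have $\|h\beta\|_{2^{m+\kappa}}\le\theta\le2^u/E$. Moreover,
\[D\le h\le D+p+\frac{p\,2^{m+\kappa}}{\theta}\le2D+\frac{2^{m+\kappa+1}D}{\sigma}\le2^{\kappa+3}DE,\]
as required for $[u,m)$.
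\end{proof}

The next lemma deals with carries. It makes no assumption on the distribution of the digits involved.

\begin{lemma}\label{lem:carry}
Let $x\in\Z[X]$ be quadratic with leading coefficient $A$, let $n_0\in\Z$, and let $Y\ge Z\ge1$. Suppose that the integer $h\ge0$ satisfies
\[h\ll Y/Z,\qquad hY\ll2^u/Z,\qquad\|hx'(n_0)\|_{2^{w+\kappa}}\le2^u/Z.\]
Then $g_{u,w}(x(n+h))=g_{u,w}(x(n))$ for all but $O(Y/Z)$ integers $n\in[n_0,n_0+2Y)$.
\end{lemma}

\begin{proof}
Assume that $h>0$, and choose $d_0\equiv hx'(n_0)\pmod{2^{w+\kappa}}$ with $|d_0|\le2^u/Z$. Then
\[x(n+h)-x(n)\equiv d(n):=d_0+2Ah(n-n_0)+Ah^2\pmod{2^{w+\kappa}},\]
where $d$ is increasing and $d(n)\ll2^u/Z$ on the given interval. Along a progression with difference $h$, the values of $x$ are thus congruent to a convex sequence with steps of size $O(2^u/Z)$. Such a sequence consists of at most two monotone pieces. After division by $2^u$, its integer part therefore changes $O(1+Y/(hZ))$ times. Summing over the $h$ progressions completes the proof.
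\end{proof}

\subsection{How do the shifts act on the short block?}

Since $x'(n)$ varies with $n$, any set of well-separated shifts produces equidistributed translations for most $n$. Here and below, $Z=2^W$.

\begin{lemma}\label{lem:equi}
Let $x\in\Z[X]$ be quadratic with leading coefficient $A$, let $I$ consist of $Y$ consecutive integers, and let $Q=2^VZ^\lambda$ with an integer $\lambda\ge1$. Let $h$ be uniform on a set of at least $Z^{2\lambda+6}$ integers in $[0,2^V/(4AZ^2)]$ whose mutual distances are at least $2^VZ^{3\lambda+6}/Y$. For each $n\in I$, we can couple $h$ with a random variable $t$, uniform on $[0,Q)$, in such a way that
\[\E_{n\in I}\,\mathbb{P}\bigl(\|hx'(n)-t\|_Q>2^V/Z\bigr)\ll1/Z.\]
\end{lemma}

\begin{proof}
Let $1\le l\le Z^{\lambda+2}$. For distinct values $h$ and $h'$, the number $2Al|h-h'|/Q$ lies between $Z^{2\lambda+6}/Y$ and $1/2$. Expanding the square and summing a geometric series in $n$, we obtain
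\[\E_{n\in I}\bigl|\E_h\exp\bigl(2\pi i\,lhx'(n)/Q\bigr)\bigr|^2\le2Z^{-2\lambda-6}.\]
The Erd\H{o}s--Tur\'an inequality \cite[Chapter~2, Theorem~2.5]{KN} now shows that the discrepancy of $hx'(n)/Q$ modulo $1$ is $O(Z^{-\lambda-2})$ on average over $n$.

Divide $[0,Q)$ into $Z^{\lambda+1}$ intervals of length $2^V/Z$. On average over $n$, the index of the interval that contains $hx'(n)\bmod Q$ has total variation distance $O(1/Z)$ from a uniform index. Couple the two indices optimally, and choose $t$ uniformly in the interval given by the uniform index.
\end{proof}

We can now prove the main reduction. Its essential feature is that $s$ does not depend on $V$ or $W$.

\begin{prop}\label{prop:key}
Let $k\ge1$ and $K\ge2$ be integers, and put $s=10kK+1$. There is a constant $C=C(k)\ge4$ with the following property. Let $V$, $W$, $\mu$, $H$ be integers such that $V$ is even and
\[W\ge\kappa,\qquad V\ge CW,\qquad0\le\mu\le W,\qquad H\ge2^{V/2+CW}.\]
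Let $x_1,\ldots,x_k\in\Z[X]$ be quadratic with leading coefficient $A$, and suppose that $0\le x_j(n)<2^{KV}$ for all integers $0\le n\le2H$. Put
\[\Phi_n(t)=\prod_{j=1}^k\gamma_W\Bigl(t+\frac{x_j(n)}{2^Vq}\Bigr).\]
Then
\[\Bigl|\E_{0\le n<H}\prod_{j=1}^kg_{V,\infty}(x_j(n))\Bigr|\ll2^\mu\,\E_{0\le n<H}\|\Phi_n\|_{U^s(\T)}+2^{-\mu},\]
uniformly in the remaining coefficients of the $x_j$.
\end{prop}

\begin{proof}
We may assume that $W$ is large, since the bound is trivial otherwise. Set
\begin{gather*}
\lambda_0=6k+35,\qquad W'=(\lambda_0-1)W,\qquad C_0=k(\lambda_0+1)+5\lambda_0+13,\\
C=4(C_0+3k),\qquad Y=2^{V/2}Z^{C_0}.
\end{gather*}
Since $Y\le H/Z$, it suffices to prove the estimate with both averages taken over an interval $I=[n_0,n_0+Y)\subseteq[0,H)$. We use the factorisation
\begin{equation}\label{eq:three}
g_{V,\infty}=g_{V,V+W}\cdot g_{V+W,V+W'}\cdot g_{V+W',KV}
\end{equation}
and call its factors the short, middle and upper part.

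\emph{Choice of the shifts.} The differences $d_j=x_j'-x_1'$ are constants. For $\lambda\in\{2,\lambda_0\}$, put
\[N_\lambda=Z^{k(\lambda+1)+2\lambda+6},\qquad D_\lambda=2^VZ^{3\lambda+6}/Y.\]
Consider a progression $\{0,h,\ldots,(N_\lambda-1)h\}$ with $h\ge D_\lambda$. Sort its elements $h'$ according to the intervals of length $2^V/Z$ that contain the numbers $h'd_j\bmod2^VZ^\lambda$. There are at most $Z^{k(\lambda+1)}$ classes. Take a largest class and subtract its least element. This gives a subset $\cH$ of the progression with
\begin{equation}\label{eq:cell}
|\cH|\ge Z^{2\lambda+6},\qquad\|h'd_j\|_{2^VZ^\lambda}\le2^V/Z\quad(h'\in\cH,\ 1\le j\le k).
\end{equation}
Let $\cH_0$ be the set obtained in this way from $\lambda=\lambda_0$ and $h=D_{\lambda_0}$. Its elements are at most $N_{\lambda_0}D_{\lambda_0}=2^{V/2}/Z$.

For each $j$, divide $[V+W',KV)$ into at most $5K$ intervals of length at most $V/4$. Apply Lemma~\ref{lem:cut} to each of them, with $\beta=x_j'(n_0)$, $D=D_2$ and $E=N_2Z$. Its hypothesis holds because $2^{V/4}\ge Z^{C_0+3k}$. The product of the upper parts now has the form
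\[\prod_{i=1}^rg_{u_i,w_i}\bigl(x_{j(i)}(n)\bigr),\qquad1\le r\le10kK,\]
and the lemma supplies a shift $h$ for each factor. Let $\cH_i$ be the set obtained from this shift and $\lambda=2$. Every $h'\in\cH_i$ satisfies
\begin{equation}\label{eq:upper}
\|h'x_{j(i)}'(n_0)\|_{2^{w_i+\kappa}}\le2^{u_i}/Z,\qquad h'Y\ll N_2D_2EY=2^{V+W'}/Z\le2^{u_i}/Z.
\end{equation}
In particular, all elements of $\cH_0,\ldots,\cH_r$ are $O(2^{V/2}/Z)$.

Let $n$ be uniform on $I$, let $h_i$ be uniform on $\cH_i$, all independently, and write $h=h_0+\cdots+h_r$. Replacing $n$ by $n+h$ changes the average to be estimated by $O(1/Z)$. Given $n$, we use Lemma~\ref{lem:equi} to couple each $h_i$ with a variable $t_i$, keeping the pairs $\xi_i=(h_i,t_i)$ independent. Here $t_i$ is uniform on $[0,Q_i)$, where $Q_0=2^VZ^{\lambda_0}$ and $Q_i=2^VZ^2$ for $i\ge1$. By \eqref{eq:cell}, outside an event of probability $O(1/Z)$ we have
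\begin{equation}\label{eq:coupling}
h_ix_j'(n)\equiv t_i+O(2^V/Z)\pmod{Q_i}\qquad\text{for all $i$ and $j$.}
\end{equation}
We now consider the three parts of \eqref{eq:three} at $n+h$.

\emph{The upper parts.} By \eqref{eq:upper} and Lemma~\ref{lem:carry}, the $i$th factor equals
\[b_i=g_{u_i,w_i}\bigl(x_{j(i)}(n+h-h_i)\bigr)\]
with probability $1-O(1/Z)$. This function does not depend on $\xi_i$.

\emph{The middle parts.} Their period $2^{V+W'+\kappa}$ divides $Q_0$. Since $h^2\ll2^V/Z^2$, Taylor's formula and \eqref{eq:coupling} give
\[x_j(n+h)\equiv x_j(n+h-h_0)+t_0+O(2^V/Z)\pmod{Q_0}.\]
Let $t_0^-$ be $t_0$ rounded down to a multiple of $2^{V+W-\mu}$. The probability that $x_j(n+h-h_0)+t_0$ lies within $O(2^{V+W-\mu})$ of a multiple of $2^{V+W}$ is $O(2^{-\mu})$. Hence the product of the middle parts equals
\[b_0=\prod_{j=1}^kg_{V+W,V+W'}\bigl(x_j(n+h-h_0)+t_0^-\bigr)\]
with probability $1-O(2^{-\mu})$. This function depends on $\xi_0$ only through $t_0^-$.

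\emph{The short parts.} Their period $2^Vq$ divides every $Q_i$, so
\[x_j(n+h)\equiv x_j(n)+t_0+\cdots+t_r+O(2^V/Z)\pmod{2^Vq}.\]
The error term moves the argument across a multiple of $2^V$ with probability $O(1/Z)$. Apart from this event, the product of the short parts is $\Phi_n(\tau_0+\cdots+\tau_r)$, where $\tau_i=t_i/(2^Vq)\in\T$.

\emph{Conclusion.} Up to an error $O(2^{-\mu})$, our average is
\[\E\,\Phi_n(\tau_0+\cdots+\tau_r)\,b_0b_1\cdots b_r.\]
Condition on $n$ and $t_0^-$. Then $b_i$ does not depend on $\xi_i$ for any $0\le i\le r$. The variables $\tau_1,\ldots,\tau_r$ are uniform on $\T$, and $\tau_0$ has a density $\rho\le2^{\mu+\kappa}$. By \eqref{eq:box}, the $2^{r+1}$th power of the conditional expectation is at most
\[\int_{\T^2}\rho(\tau)\rho(\tau')\,\bigl\|\Phi_n(\cdot+\tau)\,\Phi_n(\cdot+\tau')\bigr\|_{U^r}^{2^r}\,d\tau\,d\tau'\le4^{\mu+\kappa}\|\Phi_n\|_{U^{r+1}}^{2^{r+1}}.\]
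Since $r+1\le s$, taking roots and averaging over $n$ proves the proposition.
\end{proof}

\section{Correlation bounds and the maximum order complexity}

To apply Proposition~\ref{prop:key}, the digits below position $V$ have to cancel. This happens by itself if two starting positions differ by a multiple of a large power of $2$. In the opposite case, which we treat first, we create such a difference by van der Corput's inequality.

\begin{theorem}\label{thm:multi}
For all integers $k,K\ge1$, there is an $\epsilon>0$ with the following property. If the integers $0\le c_1,\ldots,c_k\le H^K$ satisfy $\nu(c_1-c_j)\le\epsilon\log_2H$ for $2\le j\le k$, then
\[\sum_{0\le n<H}\prod_{j=1}^kg\bigl(P(n+c_j)\bigr)\ll H^{1-\epsilon/4}.\]
\end{theorem}

\begin{proof}
We may assume that $H$ is large. Let $C$ and $s$ be given by Proposition~\ref{prop:key} for $2k$ polynomials, with $4K+1$ in place of $K$. Let $c$ be the constant of Lemma~\ref{lem:gowers} for the order $s+k+1$. Put
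\[\epsilon=\frac{c}{5C},\qquad V=2\Bigl\lfloor\frac{\log_2H}{4}\Bigr\rfloor,\qquad W=\Bigl\lfloor\frac VC\Bigr\rfloor,\qquad\mu=\Bigl\lfloor\frac{\epsilon\log_2H}{2}\Bigr\rfloor.\]
Then $2^{cW}\ge H^{2\epsilon}$, $\mu\le W$ and $2^{V+\kappa}q\le H^{3/4}$. Denote the summand in the theorem by $G(n)$. Averaging over the shifts $2^{V+\kappa}h$ and applying the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:vdc}
\bigl|\E_{n}G(n)\bigr|^2\ll\E_{0\le h<q}\bigl|\E_{n}G(n)G(n+2^{V+\kappa}h)\bigr|+H^{-1/4},
\end{equation}
where $n$ ranges over $[0,H)$.

The inner average involves the $2k$ polynomials $P(n+c_j)$ and $P(n+c_j+2^{V+\kappa}h)$. They satisfy
\[P(n+c_j+2^{V+\kappa}h)\equiv P(n+c_j)+2^Vhm_j\pmod{2^Vq},\qquad m_j=2^\kappa P'(n+c_j).\]
In particular, the two members of each pair are congruent modulo $2^{V+\kappa}$. The factors $g_{0,V}$ therefore cancel, and Proposition~\ref{prop:key} applies. For fixed $n$, the resulting function $\Phi_n$ is the function $\Psi_h$ of Lemma~\ref{lem:forms}, with $\zeta_j=\zeta_j'=P(n+c_j)/(2^Vq)$.

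We have $m_1-m_j=2^{\kappa+1}A(c_1-c_j)$. Moreover, $\nu(m_1)\le\epsilon\log_2H$ for all but a proportion $O(H^{-\epsilon})$ of the $n$. For these $n$, we can take $v=\epsilon\log_2H+O(1)$ in Lemma~\ref{lem:forms}. Together with Lemma~\ref{lem:gowers}, this bounds the right side of \eqref{eq:vdc} by
\[O\bigl(2^\mu(H^\epsilon2^{-cW}+H^{-\epsilon})+2^{-\mu}+H^{-1/4}\bigr)=O(H^{-\epsilon/2}).\qedhere\]
\end{proof}

For two factors, we can treat all pairs of starting positions.

\begin{theorem}\label{thm:pair}
For every integer $K\ge1$, there is a $\delta>0$ such that, uniformly for integers $0\le a<b\le H^K$,
\[\frac1H\sum_{0\le n<H}g\bigl(P(n+a)\bigr)g\bigl(P(n+b)\bigr)\ll H^{-\delta}+\Bigl(\frac{2^{\nu(b-a)}}{H^2}\Bigr)^{\delta}.\]
\end{theorem}

\begin{proof}
Let $H$ be large, and take $\epsilon$ from Theorem~\ref{thm:multi} with $k=2$. By that theorem, we may assume that $\nu(b-a)>\epsilon\log_2H$. Let $V$ be the largest even integer not exceeding $\nu(b-a)-\kappa$. The polynomials $x_1(n)=P(n+a)$ and $x_2(n)=P(n+b)$ are congruent modulo $2^{V+\kappa}$, so the factors $g_{0,V}$ cancel. For $0\le n\le2H$, their values are less than $2^{K'V}$, where $K'=\lceil3K/\epsilon\rceil$. With $C=C(2)$, put
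\[W=\Bigl\lfloor\frac1C\min\Bigl(V,\ \log_2H-\frac V2\Bigr)\Bigr\rfloor.\]
If $W<\kappa$, then $2^{\nu(b-a)}\gg H^2$, and there is nothing to prove. Otherwise, Proposition~\ref{prop:key} applies. We have
\[x_2(n)-x_1(n)=2^V(mn+m')\]
with integers $m=2A(b-a)/2^V$ and $m'$, and $\nu(m)=O(1)$. By translation invariance,
\[\|\Phi_n\|_{U^s}=\Bigl\|\gamma_W(\cdot)\,\gamma_W\Bigl(\cdot+\frac{m'+nm}{q}\Bigr)\Bigr\|_{U^s}.\]
This has period $q\le H$ as a function of $n$. Lemma~\ref{lem:forms} with $k=1$ and Lemma~\ref{lem:gowers} therefore give $\E_{0\le n<H}\|\Phi_n\|_{U^s}\ll2^{-cW}$, where $c$ does not depend on $a$, $b$ or $H$. Choosing $\mu=\lfloor cW/2\rfloor$, we find that the correlation is $O(2^{-cW/2})$. Finally,
\[2^{-W}\ll2^{-V/C}+(2^{V/2}/H)^{1/C}\ll H^{-\epsilon/C}+\bigl(2^{\nu(b-a)}/H^2\bigr)^{1/(2C)}.\qedhere\]
\end{proof}

The conjecture of Sun and Winterhof is a special case of the following consequence.

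\begin{theorem}\label{thm:main}
Let $g$ be a nondegenerate digital sequence, and let $P\in\Z[X]$ be a quadratic polynomial with $P(n)\ge0$ for all integers $n\ge0$. There is a constant $B$ such that, for every $N\ge1$, the factors of $g\circ P$ of length $\lceil B\sqrt N\rceil$ that start at $0,1,\ldots,N$ are pairwise distinct. Moreover,
\[M(g\circ P,N)\asymp\sqrt N.\]
\end{theorem}

\begin{proof}
Let $B\ge1$, $H=\lceil B\sqrt N\rceil$ and $0\le a<b\le N$. Then $2^{\nu(b-a)}\le N\le H^2/B^2$. By Theorem~\ref{thm:pair} with $K=2$, the correlation of the factors at $a$ and $b$ is $O(B^{-\delta})$, with a constant that does not depend on $B$. For large $B$, it is less than $1$, so the two factors differ. Each of these factors thus determines its position, and hence the term that follows it. This gives $M(g\circ P,N)\le H$.

For the lower bound, let $N$ be large, and choose $\ell$ with $N/8<2^\ell\le N/4$. Let $L$ be the length of the longest common factor starting at both $n_0+2^\ell$ and $n_0+2^{\ell+1}$. Lemma~\ref{lem:repeat} gives $L\gg\sqrt N$, and the first part gives $L<H$. The first disagreement therefore takes place among the first $N$ terms. No recurrence of order at most $L$ can produce it, so $M(g\circ P,N)>L$.
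\end{proof}

\begin{cor}\label{cor:more}
Let $u=g\circ P$.
\begin{enumerate}
\item There is a $\delta>0$ such that
\[\max_{H\le N}\ \max_{0\le a<b\le N}\Bigl|\sum_{0\le n<H}u(n+a)u(n+b)\Bigr|\ll N^{1-\delta}.\]
\item For all $k\ge1$ and $\eta>0$, there is a $\delta>0$ such that, for $H\ge N^\eta$, every word in $\{\pm1\}^k$ occurs in $u$ at $2^{-k}H+O(H^{1-\delta})$ starting positions in $[N,N+H)$. The implied constant may also depend on $\eta$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first statement, the case $H\le N^{3/4}$ is trivial, and Theorem~\ref{thm:pair} with $K=2$ covers all other $H$. For the second, expand the indicator function of the word into products of the terms $u(n),\ldots,u(n+k-1)$, and apply Theorem~\ref{thm:multi} to each nonempty product.
\end{proof}

\begin{remark}
Our method is restricted to degree $2$. Lemma~\ref{lem:carry} relies on the upper digits being governed by a linear function on the intervals in question. This fails for polynomials of degree $d\ge3$, and we do not decide whether Popoli's lower bound $N^{1/d}$ is sharp for them.
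\end{remark}

We conclude by returning to the sequences of Section~\ref{sec:examples}.

\begin{example}[see also \cite{SW,DMR}]
For the Thue--Morse sequence along squares, we now have
\[\sqrt{2N/5}\le M(u,N)\ll\sqrt N\qquad(N\ge21).\]
If $H/\sqrt N\to\infty$, then Theorem~\ref{thm:pair} shows that any two factors of length $H$ with different starting positions up to $N$ disagree in $(\frac12+o(1))H$ places. By Lemma~\ref{lem:repeat}, two such factors can coincide when $H$ is a small multiple of $\sqrt N$. The first part of Corollary~\ref{cor:more} settles the case of order $2$ in Problem~5 of \cite{SW}, which asks for upper bounds on the correlation measures of this sequence.
\end{example}

\begin{example}[see also \cite{SW,Popoli,Mullner}]
The Rudin--Shapiro sequence, and more generally the parity of the number of occurrences of any nonzero binary block, has maximum order complexity $\asymp\sqrt N$ along every quadratic polynomial $P$ as above. Thus the lower bounds of \cite[Theorem~2]{SW}, and those of \cite{Popoli} in degree $2$, are all of the correct order. The lower bound itself now holds for arbitrary nonzero blocks and for polynomials that need not be monic.
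\end{example}

\end{document}
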